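\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\QHD}{\mathbb Q\mathrm{HD}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

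\title[Rational homology disk smoothings]
{Rational homology disk smoothings and Wahl's conjecture in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Wahl conjectured that every complex normal surface singularity having a smoothing of Milnor number zero is weighted homogeneous. We show that the corresponding statement is false in every characteristic $p>0$. For each power $q$ of $p$ and each $m\ge1$, we construct a rational singularity with such a smoothing whose resolution graph has two nodes, of valencies $q+2$ and $q^2+1$, at distance $m$. We also construct weighted homogeneous examples of valency $q^2+q+1$, whereas over $\mathbb C$ the valency is at most $4$. In characteristic $2$, a supersingular K3 surface gives a Gorenstein singularity with
$$
 \mu=0,\qquad p_g=1.
$$
As applications, Steenbrink's inequality $\mu\ge2p_g$ fails in characteristic $2$, and in every positive characteristic a $\mathbb Q$-Gorenstein smoothing of Milnor number zero can have a total space that is not log canonical.
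\end{abstract}

\maketitle

\section{Introduction}

Let $(X_0,x)$ be a normal surface singularity over an algebraically closed field $k$. A smoothing of $(X_0,x)$ is a \emph{rational homology disk smoothing}, or \emph{$\QHD$ smoothing}, if its Milnor fiber has the rational cohomology of a point. Over $\mathbb C$ this amounts to the vanishing of the Milnor number $\mu$. In characteristic $p$ we use $\Ql$-coefficients for all primes $\ell\ne p$, so the condition says that there are no $\ell$-adic vanishing cycles.

The basic examples, found by Wahl \cite{Wahl1981}, are the cyclic quotient singularities $\frac1{n^2}(1,na-1)$. They occur on the boundary of moduli spaces of surfaces \cite{KSB1988} and underlie the rational blow-down of Fintushel--Stern \cite{FS1997}. Lee--Park used them to construct simply connected surfaces of general type with $p_g=0$ \cite{LeePark2007}, and Lee--Nakayama carried that construction over to positive characteristic \cite{LeeNakayama2013}.

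Over $\mathbb C$, singularities with a $\QHD$ smoothing are scarce. They are rational, by Steenbrink's inequality
\begin{equation}\label{eq:steenbrink}
 \mu\ge 2p_g;
\end{equation}
see \cite{Steenbrink1983}. Stipsicz--Szab\'o--Wahl confined their resolution graphs to a short list of families \cite{SSW2008}. Bhupal--Stipsicz determined the graphs that occur in the weighted homogeneous case; these are chains, or stars with three or four arms \cite{BS2011}. Wahl conjectured that there are no further examples, that is, that a singularity with a $\QHD$ smoothing must be weighted homogeneous \cite{Wahl2011}.

These restrictions come from Hodge theory, gauge theory and symplectic topology. Their statements, however, are algebraic, and make sense over any field.

\begin{question}\label{q:main}
Does Wahl's conjecture hold in characteristic $p>0$? Do the classification of the weighted homogeneous examples and the rationality theorem remain valid there?
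\end{question}

Our first main result answers the first part negatively for every $p$. By an \emph{arm of length $a$} we mean a chain of $a$ smooth rational $(-2)$-curves, attached at one of its ends.

\begin{theorem}\label{thm:two-nodes}
Let $k$ be algebraically closed of characteristic $p>0$, let $q\ge p$ be a power of $p$, and let $m\ge1$. There is a rational surface singularity over $k$ which has a $\QHD$ smoothing and whose minimal resolution has the following dual graph $\Gamma_{q,m}$. Start with a chain of $m+1$ rational curves of self-intersections
\[
 -(q+m+3),\ \underbrace{-2,\dots,-2}_{m-1},\ -(q^2+1).
\]
Attach $q+1$ arms of length $q-1$ to the first curve and $q^2$ arms of length $q-1$ to the last.

In particular, the singularity is not weighted homogeneous.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vertex/.style={circle,fill=black,inner sep=1.5pt},
 every label/.style={font=\scriptsize}]
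 \node[vertex,label=above:{$-6$}] (a) at (0,0) {};
 \node[vertex,label=above:{$-5$}] (b) at (2.2,0) {};
 \draw (a)--(b);
 \foreach \y in {-0.9,0,0.9}{
   \node[vertex,label=left:{$-2$}] at (-1.6,\y) {};
   \draw (a)--(-1.6,\y);}
 \foreach \y in {-1.05,-0.35,0.35,1.05}{
   \node[vertex,label=right:{$-2$}] at (3.8,\y) {};
   \draw (b)--(3.8,\y);}
\end{tikzpicture}
\caption{The graph $\Gamma_{2,1}$.}
\end{figure}

\begin{remark}
Wahl stated his conjecture over $\mathbb C$, and we make no claim about that case. Our examples depend on the finite plane $\PP^2(\FF_q)$, which has no realization by complex lines.
\end{remark}

The same construction shows that the weighted homogeneous classification does not survive either.

\begin{theorem}\label{thm:star}
Let $k$ and $q$ be as in Theorem~\ref{thm:two-nodes}. There is a weighted homogeneous rational singularity over $k$ with a $\QHD$ smoothing whose minimal resolution consists of a central curve of self-intersection $-(q^2+q+2)$ and $q^2+q+1$ arms of length $q-1$.
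\end{theorem}

Our third result concerns rationality. Here we have an example only in characteristic $2$.

\begin{theorem}\label{thm:K3}
Let $k$ be algebraically closed of characteristic $2$. There is a weighted homogeneous normal Gorenstein surface singularity over $k$ with $p_g=1$ which has a $\QHD$ smoothing. Its resolution graph is a star of smooth rational curves: a central $(-18)$-curve meets nineteen $(-2)$-curves and one $(-3)$-curve.
\end{theorem}

The singularities in Theorems~\ref{thm:two-nodes} and~\ref{thm:star} are sandwiched in the sense of Spivakovsky \cite{Spivakovsky1990}. Over $\mathbb C$, de Jong--van Straten described the smoothings of such singularities by deforming a plane curve germ to a configuration of $n$ curves with $r$ marked points, and showed that $\mu=r-n$ \cite{dJvS1998}. This gives $\QHD$ smoothings when $r=n$, and it was used for that purpose in \cite{dJvS1998,SSW2008}. We need the case of smooth branches over an arbitrary field, and we give a direct proof of it.

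The new ingredient is the configuration. A finite projective plane has as many points as lines, and this leads to Theorem~\ref{thm:star}. To create a second node we fix a point of the plane. We then bend the $q^2$ lines that miss this point so that they acquire $m$ further common points, and we restore the count by adding $m$ lines through the fixed point. Theorem~\ref{thm:K3} uses instead Pinkham's smoothings of negative weight \cite{Pinkham1978}, applied to a surface whose second cohomology is spanned by curves although its geometric genus is positive. By Crew's formula \cite{Crew1985}, this is possible because the surface has a nonzero domino number.

Section~\ref{sec:prelim} fixes notation and explains how we compute Milnor numbers. Section~\ref{sec:config} associates a smoothing to a configuration of curves. Section~\ref{sec:proofs} proves Theorems~\ref{thm:two-nodes} and~\ref{thm:star}, and Section~\ref{sec:K3} proves Theorem~\ref{thm:K3}. Applications and remaining questions occupy Sections~\ref{sec:applications} and~\ref{sec:further}.

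\section{Notation and preliminaries}\label{sec:prelim}

\subsection{General conventions}
From now on $k$ is algebraically closed of characteristic $p>0$. Put $\Lambda=k[[t]]$ and $K=k((t))$, and let $\overline K$ be an algebraic closure of $K$. For a $\Lambda$-scheme $\cY$, we write $Y_0$ and $Y_{\overline K}$ for its closed and geometric generic fibers. Cohomology without specified coefficients is $\ell$-adic cohomology with coefficients in $\Ql$, for an arbitrary prime $\ell\ne p$. Tate twists are omitted.

We use the following standard facts, all valid in any characteristic.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:rational} A normal surface with a proper birational morphism to a smooth surface has rational singularities \cite[Proposition~1.2]{Lipman1969}.
\item\label{F:star} The dual graph of the minimal good resolution of a weighted homogeneous normal surface singularity has at most one vertex of valency $\ge3$ \cite{OW1977}.
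\item\label{F:Demazure} Let $D$ be a $\mathbb Q$-divisor of positive degree on $\PP^1$. Then
\[
 R(D)=\bigoplus_{n\ge0}H^0\bigl(\PP^1,\OO(\lfloor nD\rfloor)\bigr)
\]
is a finitely generated normal ring of dimension two. Its spectrum has a resolution with a central rational curve of self-intersection $-\deg\lceil D\rceil$. Each nonzero coefficient $a/b$ of $\lceil D\rceil-D$ contributes the Hirzebruch--Jung chain of $b/a$. Moreover $p_g=\sum_{n\ge0}h^1(\OO(\lfloor nD\rfloor))$; see \cite{Demazure1988,OW1977,Watanabe1981}.
\item\label{F:Gorenstein} With $D$ as above, put $D'=\sum_P(1-1/b_P)P$, where $b_P$ is the denominator of the coefficient of $P$ in $D$. If $K_{\PP^1}+D'-aD$ is a principal divisor for some integer $a$, then $R(D)$ is Gorenstein \cite{Watanabe1981}.
\end{enumerate}

\subsection{Smoothings and Milnor fibers}

\begin{definition}
A \emph{smoothing} of a normal surface singularity $(X_0,x)$ is a flat $\Lambda$-scheme $\cX$ of finite type with closed fiber $X_0$ and smooth generic fiber. Its \emph{Milnor fiber} is
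\[
 M=\Spec\bigl(\OO^{\mathrm{sh}}_{\cX,x}\otimes_\Lambda\overline K\bigr),
\]
and its \emph{Milnor number} is $\mu=\dim H^2(M)$. It is a \emph{$\QHD$ smoothing} if the reduced cohomology $\widetilde H^*(M)$ vanishes for every $\ell\ne p$.
\end{definition}

Thus $\widetilde H^*(M)$ is the stalk at $x$ of the complex of vanishing cycles \cite[Exp.~XIII]{SGA7II}. We call a family \emph{locally acyclic} at a point of its closed fiber if this stalk is zero. This holds at smooth points. The next two lemmas allow us to find $\mu$ by counting divisor classes.

\begin{lemma}\label{lem:contraction}
Let $\rho:Z\to Y$ be a birational morphism from a smooth projective surface with $b_1(Z)=0$ to a normal projective surface. Suppose that its exceptional locus is a disjoint union of trees of smooth rational curves, with $a$ components in all. Then $H^1(Y)=H^3(Y)=0$ and $b_2(Y)=b_2(Z)-a$. The cup product on $H^2(Y)$ is nondegenerate.
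\end{lemma}

\begin{proof}
By proper base change, $\rho_*\Ql=\Ql$, $R^1\rho_*\Ql=0$, and $R^2\rho_*\Ql$ is a skyscraper sheaf of total dimension $a$. The Leray spectral sequence gives $H^1(Y)=0$ and an exact sequence
\[
 0\to H^2(Y)\to H^2(Z)\to\Ql^{\,a}\to H^3(Y)\to H^3(Z)=0.
\]
The middle map is intersection with the exceptional curves. Their intersection matrix is negative definite, so this map is onto and the cup product is nondegenerate on its kernel.
\end{proof}

\begin{lemma}\label{lem:milnor}
Let $\cY$ be flat and projective over $\Lambda$, and locally acyclic away from one point $y\in Y_0$. Suppose that $Y_0$ and $Y_{\overline K}$ are irreducible surfaces with $H^1=H^3=0$, and that the cup product on $H^2(Y_0)$ is nondegenerate. Then the reduced cohomology of the Milnor fiber at $y$ is concentrated in degree $2$, and
\[
 \mu=b_2(Y_{\overline K})-b_2(Y_0).
\]
\end{lemma}

\begin{proof}
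The vanishing cycle sequence is
\[
 \cdots\to H^i(Y_0)\xrightarrow{\ \mathrm{sp}\ }H^i(Y_{\overline K})\to\widetilde H^i(M)\to H^{i+1}(Y_0)\to\cdots.
\]
The map $\mathrm{sp}$ is a ring homomorphism which preserves the class of a relatively ample line bundle. It is therefore bijective in degrees $0$ and $4$. Its kernel in degree $2$ then lies in the radical of the cup product, so it is zero. The assertions follow.
\end{proof}

\section{Smoothings from configurations of curves}\label{sec:config}

\subsection{Marked configurations}
Let $\OO$ be the local ring of $\Aff^2_\Lambda=\Spec\Lambda[u,v]$ at the point $t=u=v=0$, and put $\OO_0=\OO/t\OO$.

\begin{definition}\label{def:config}
A \emph{marked configuration} consists of relative curves
\[
 C_i=\Spec\OO/(f_i),\qquad 1\le i\le n,
\]
and distinct sections $P_1,\dots,P_r$ of $\Spec\OO\to\Spec\Lambda$, each lying on some $C_i$, subject to the following conditions.
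\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} The closed fibers $C_{i,0}$ are distinct smooth curve germs through the origin. For $i\ne j$, let $c_{ij}$ be the intersection number of $C_{i,0}$ and $C_{j,0}$ there.
\item\label{C2} For $i\ne j$, exactly $c_{ij}$ of the sections lie on both $C_i$ and $C_j$.
\item\label{C3} The number $l_i$ of sections on $C_i$ satisfies $l_i\ge2$, and $l_i>c_{ij}$ for all $j\ne i$.
\end{enumerate}
\end{definition}

The scheme $C_i\cap C_j$ is finite and flat of degree $c_{ij}$ over $\Lambda$. Hence \ref{C2} says that the generic fibers of $C_i$ and $C_j$ meet only in marked points, and do so transversally.

Let $Z\to\PP^2_k$ be obtained by blowing up, for each $i$, the first $l_i$ infinitely near points of $C_{i,0}$, beginning with the origin. A point shared by several germs is blown up only once. Denote the resulting irreducible exceptional curves by $E_{i,a}$, where $1\le a\le l_i$. For $i\ne j$, we have $E_{i,a}=E_{j,a}$ precisely when $a\le c_{ij}$. By \ref{C3}, the last curves
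\[
 A_i:=E_{i,l_i}
\]
are distinct $(-1)$-curves. The strict transform $\widetilde C_i$ of $C_{i,0}$ meets $A_i$ transversally and meets no other exceptional curve. Let $T$ be the union of the exceptional curves other than the $A_i$. It is a connected tree of smooth rational curves, all of self-intersection at most $-2$.

The aim of this section is the following result. Over $\mathbb C$ it is a special case of the theory of de Jong--van Straten \cite{dJvS1998}.

\begin{proposition}\label{prop:picture}
For every marked configuration, $T$ is the exceptional divisor of the minimal resolution of a rational surface singularity. This singularity has a smoothing for which $\widetilde H^i(M)=0$ when $i\ne2$, and $\mu=r-n$.
\end{proposition}

\subsection{A flat family of ideals}
Choose a linear form $x$ in $u,v$ which restricts to a uniformizer on every $C_{i,0}$. On $C_i$, the ideal of a section $P\subset C_i$ is then generated by $x-x(P)$. Put
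\[
 f=\prod_{i=1}^nf_i,\qquad
 g_i=\prod_{P_a\subset C_i}\bigl(x-x(P_a)\bigr),\qquad
 h_i=\frac{g_if}{f_i},
\]
and let
\[
 I=(f,h_1,\dots,h_n)\subset\OO,\qquad I_0=I\OO_0.
\]
The function $h_i$ vanishes on $C_j$ for $j\ne i$, and its restriction to $C_{i,0}$ is nonzero. Since $f$ divides $h_ih_j$ for $i\ne j$, we have
\begin{equation}\label{eq:power}
 I^e+(f)=(f,h_1^e,\dots,h_n^e)\qquad(e\ge1).
\end{equation}
Let $\mathfrak m_a\subset\OO[1/t]$ be the maximal ideal defined by $P_a$, and let $w_a\ge1$ be the number of curves containing $P_a$.

\begin{lemma}\label{lem:generic}
One has $I[1/t]=\bigcap_a\mathfrak m_a^{w_a}$.
\end{lemma}

\begin{proof}
An unmarked point of the generic fiber lies on at most one curve. If it lies on $C_i$, then $h_i$ is a unit there. If it lies on none, then $f$ is a unit there.

Now fix $a$. All generators of $I$ belong to $\mathfrak m_a^{w_a}$. Let $\xi$ be the linear part of $x-x(P_a)$ at $\mathfrak m_a$. For the $w_a$ curves $C_i$ containing $P_a$, let $\xi_i$ be the linear part of $f_i$. These $w_a+1$ linear forms are pairwise nonproportional. Up to nonzero constants, the initial forms of $f$ and of the corresponding $h_i$ are
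\[
 \prod_j\xi_j\qquad\text{and}\qquad \xi\prod_{j\ne i}\xi_j.
\]
Restricting to the lines $\xi_i=0$ shows that these $w_a+1$ binary forms of degree $w_a$ are linearly independent. By Nakayama's lemma, $I$ generates $\mathfrak m_a^{w_a}$ locally at $\mathfrak m_a$.
\end{proof}

\begin{lemma}\label{lem:flat}
The ring $\OO/I^e$ is flat over $\Lambda$ for every $e\ge1$.
\end{lemma}

\begin{proof}
We first show that $\OO/(I^e+(f))$ has no $t$-torsion. By \eqref{eq:power}, we must consider a congruence $tb\equiv\sum_ib_ih_i^e\pmod f$. Restricting it to $C_{i,0}$ gives $b_i\in(t,f_i)$ for every $i$. Since $f$ divides $f_ih_i$, we obtain
\[
 tb\equiv t\sum_ib_i'h_i^e\pmod f
\]
for some $b_i'\in\OO$. As $t$ is not a zero divisor modulo $f$, it follows that $b\in I^e+(f)$.

We now prove $\OO\cap I^e[1/t]=I^e$ by induction on $e$, the case $e=0$ being clear. Let $b\in\OO\cap I^e[1/t]$. By the first step, $b=b'+fc$ with $b'\in I^e$ and $c\in\OO$. Then $fc\in I^e[1/t]$. The function $f$ has order exactly $w_a$ at $\mathfrak m_a$, so Lemma~\ref{lem:generic} gives $c\in I^{e-1}[1/t]$. By induction $c\in I^{e-1}$, and hence $b\in I^e$.
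\end{proof}

By Lemmas~\ref{lem:generic} and~\ref{lem:flat}, $\Spec\OO/I$ is supported on the union of the sections. It is finite over $\Lambda$, so it is a closed subscheme of $\PP^2_\Lambda$. Let
\begin{equation}\label{eq:family}
 \pi:\cY\longrightarrow\PP^2_\Lambda
\end{equation}
be its blow-up. The scheme $\cY$ is integral, and is flat and projective over $\Lambda$. By Lemma~\ref{lem:generic}, its generic fiber is the blow-up of the plane in $r$ distinct rational points. By Lemma~\ref{lem:flat}, $I^e/tI^e=I_0^e$ for all $e$. Thus $Y_0$ is the blow-up of $\PP^2_k$ along $I_0$.

\subsection{The closed fiber}

\begin{lemma}\label{lem:closed}
The surface $Y_0$ is normal, and there is a birational morphism $\rho:Z\to Y_0$ whose exceptional locus is $T$.
\end{lemma}

\begin{proof}
We work over $\Spec\OO_0$, where $g_i=x^{l_i}$. For all $j$ and $a$,
\[
 \ord_{E_{j,a}}(x)=1,\qquad \ord_{E_{j,a}}(f_i)=\min(a,c_{ij}),
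\]
with the convention $c_{ii}=\infty$. By \ref{C3}, the rational function
\[
 z_i=h_i/f=x^{l_i}/f_i
\]
has order zero along $A_i$ and positive order along every other exceptional curve. Its only pole is $\widetilde C_i$, and $1/z_i$ is a local equation for $\widetilde C_i$. Hence $1,z_1,\dots,z_n$ generate $\OO_Z(\widetilde C)$, where $\widetilde C=\sum_i\widetilde C_i$. In other words,
\[
 I_0\OO_Z=f\cdot\OO_Z(\widetilde C)=\OO_Z(-F),
\]
where $F$ is the exceptional part of the divisor of $f$. This ideal is invertible, so we obtain $\rho$. Its degree is $1$ on each $A_i$ and $0$ on each component of $T$. Thus the curves contracted by $\rho$ are exactly the components of $T$.

For normality it suffices to prove that
\[
 I_0^e=J_e:=H^0(Z\times_{\PP^2}\Spec\OO_0,\ \OO_Z(-eF))
\]
for all $e$, because $\bigoplus_eJ_e$ is a normal ring. One inclusion is clear. For the other we use induction on $e$. Let $b\in J_e$. Since $h_i^e$ generates $\OO_Z(-eF)$ along $\widetilde C_i\cong C_{i,0}$, the restriction of $b$ to $C_{i,0}$ is a multiple of $h_i^e$. Subtracting a suitable combination of the $h_i^e$, we may assume that $b$ vanishes on every $C_{i,0}$. Then $b=fc$ with $c\in J_{e-1}=I_0^{e-1}$, and so $b\in I_0^e$.
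\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:picture}]
By Lemma~\ref{lem:closed}, the point $y=\rho(T)$ is the only singular point of $Y_0$, and $\rho$ is its minimal resolution. The singularity is rational by \ref{F:rational}. The family $\cY$ is smooth over $\Lambda$ away from $y$, so it is a smoothing. Exactly $n$ exceptional curves of $Z\to\PP^2_k$ survive on $Y_0$. Lemma~\ref{lem:contraction} therefore gives $b_2(Y_0)=1+n$, together with the hypotheses of Lemma~\ref{lem:milnor}. Since $b_2(Y_{\overline K})=1+r$, that lemma completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Fix a power $q\ge p$ of $p$ and an integer $m\ge0$. Let
\[
 V=\FF_qu+\FF_qv
\]
be the group of $\FF_q$-rational linear forms. Choose representatives $\lambda_0,\dots,\lambda_q$ for its nonzero elements up to scalars. Choose $\alpha,\beta\in k$ such that $1,\alpha,\beta$ are linearly independent over $\FF_q$, and put $\eta=\alpha u+\beta v$. Finally, choose linear forms $\varphi_1,\dots,\varphi_m$ over $k$ such that
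\[
 \eta,\ \lambda_0,\dots,\lambda_q,\ \varphi_1,\dots,\varphi_m
\]
are pairwise nonproportional. Put $G=\varphi_1\cdots\varphi_m$, with $G=1$ if $m=0$. Our curves are
\begin{equation}\label{eq:curves}
\begin{aligned}
 L_j&:\ \lambda_j=0 &&(0\le j\le q),\\
 M_i&:\ \varphi_i=0 &&(1\le i\le m),\\
 N_\lambda&:\ \eta-t=G\lambda\qquad &&(\lambda\in V).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:contacts}
The closed fibers of the curves \eqref{eq:curves} are distinct smooth germs. Two distinct curves $N_\lambda$ and $N_{\lambda'}$ have intersection number $m+1$ on the closed fiber. Every other pair has intersection number $1$.
\end{lemma}

\begin{proof}
If $m\ge1$, the closed fiber of each $N_\lambda$ is smooth with tangent line $\eta=0$. This line is transversal to all $L_j$ and $M_i$. The equations of $N_\lambda$ and $N_{\lambda'}$ differ by $G(\lambda-\lambda')$, a product of $m+1$ linear forms, none proportional to $\eta$. This proves the lemma in this case.

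If $m=0$, the closed fiber of $N_\lambda$ is the line $\eta-\lambda=0$. Suppose that $\eta-\lambda$ were proportional to some $\lambda_j$, or to $\eta-\lambda'$ with $\lambda'\ne\lambda$. Then $(\alpha,\beta)$ would lie on an affine line defined over $\FF_q$, contrary to its choice.
\end{proof}

Two of our curves with intersection number $1$ meet in a section. We mark the sections
\[
 P=\{u=v=0\},\qquad Q_i=\{\varphi_i=0,\ \eta=t\},\qquad P_{j,\lambda}=L_j\cap N_\lambda.
\]

\begin{proposition}\label{prop:count}
The curves \eqref{eq:curves} and these sections form a marked configuration with
\[
 r=n=q^2+q+1+m.
\]
The numbers of sections on $L_j$, $M_i$ and $N_\lambda$ are $q+1$, $2$ and $m+q+1$, respectively.
\end{proposition}

\begin{proof}
The form $\eta$ is a coordinate on $L_j$, and $G\lambda|_{L_j}=c_j(\lambda)\eta^{m+1}$ for a constant $c_j(\lambda)\in k$. The map $c_j:V\to k$ is $\FF_q$-linear, with kernel $\FF_q\lambda_j$. The section $P_{j,\lambda}$ is the solution in $t\Lambda$ of
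\[
 \eta-t=c_j(\lambda)\,\eta^{m+1}.
\]
This solution is nonzero, so it determines $c_j(\lambda)$. Hence $P_{j,\lambda}\ne P$, and
\begin{equation}\label{eq:coincide}
 P_{j,\lambda}=P_{j,\lambda'}\quad\Longleftrightarrow\quad\lambda-\lambda'\in\FF_q\lambda_j.
\end{equation}
Also $Q_i\ne P$, and the lines $L_j$, $M_i$ meet one another only in $P$. It follows that $L_j$ carries $P$ and exactly $q$ further marked sections, while $M_i$ carries just $P$ and $Q_i$. Every marked section lies on one of these lines. Thus
\[
 r=1+q(q+1)+m=(q+1)+m+q^2=n.
\]

The curve $N_\lambda$ does not contain $P$. It meets $L_j$ in $P_{j,\lambda}$ and $M_i$ in $Q_i$, so it carries $m+q+1$ marked sections. For $\lambda\ne\lambda'$, there is exactly one $j$ with $\lambda-\lambda'\in\FF_q\lambda_j$. By \eqref{eq:coincide}, the marked sections common to $N_\lambda$ and $N_{\lambda'}$ are $Q_1,\dots,Q_m$ and this one $P_{j,\lambda}$. Any other two curves share exactly one marked section. Comparison with Lemma~\ref{lem:contacts} gives \ref{C1}, \ref{C2} and \ref{C3}.
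\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-nodes}]
Let $m\ge1$. By Propositions~\ref{prop:picture} and~\ref{prop:count}, the tree $T$ contracts to a rational singularity with a $\QHD$ smoothing. It remains to identify $T$. Each exceptional curve has self-intersection $-1$ minus the number of points blown up on it.

Let $E_1$ be the first exceptional curve. We blow up one point of $E_1$ for each $L_j$, one for each $M_i$, and one for the common tangent of the $N_\lambda$. Hence $E_1^2=-(q+m+3)$. Along $L_j$ there are $q$ blow-ups after the first. The last of them gives a curve outside $T$, and the others give an arm of length $q-1$. Along $M_i$ there is only one further blow-up, which contributes nothing to $T$.

The germs $N_{\lambda,0}$ share their first $m+1$ infinitely near points, giving a chain $E_1,\dots,E_{m+1}$. They then separate into $q^2$ distinct points of $E_{m+1}$. Thus $E_a^2=-2$ for $2\le a\le m$, and $E_{m+1}^2=-(q^2+1)$. Along each $N_\lambda$ there remain $q$ blow-ups, giving an arm of length $q-1$.

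The graph is therefore $\Gamma_{q,m}$. Its vertices $E_1$ and $E_{m+1}$ have valencies $q+2$ and $q^2+1$. By \ref{F:star}, the singularity is not weighted homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Take $m=0$. The closed fibers are now $q^2+q+1$ distinct lines through the origin, and $l_i=q+1$ for each of them. As in the preceding proof, $T$ is the stated star. Propositions~\ref{prop:picture} and~\ref{prop:count} give the smoothing. The singular point is the vertex of the affine chart $\Spec k[u,v,z_1,\dots,z_n]$ of $Y_0$, where $z_i=x^{q+1}/f_i$. Each $z_i$ is homogeneous of degree $q$, so this ring is positively graded.
\end{proof}

\section{A non-rational example in characteristic 2}\label{sec:K3}

In this section $p=2$. We use a quasi-elliptic K3 surface with twenty reducible fibers. Such surfaces were studied by Rudakov--Shafarevich \cite{RS1979}; we verify the properties we need from an equation.

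\subsection{A star of 22 rational curves}

\begin{lemma}\label{lem:K3}
There is a K3 surface $S$ containing smooth rational curves $\Gamma$, $E_1,\dots,E_{19}$, $F$ and $O$ with
\[
 \Gamma\cdot E_i=\Gamma\cdot F=F\cdot O=1,
\]
all other pairs being disjoint.
\end{lemma}

\begin{proof}
Consider the Weierstrass surface over the projective $s$-line
\[
 y^2=x^3+sx+s^{11}.
\]
In the coordinates $s'=1/s$, $x'=x/s^4$, $y'=y/s^6$ it reads $y'^2=x'^3+s'^7x'+s'$, which is smooth along $s'=0$. The singular points are therefore given by $s=x^2$ and $x=s^{10}$. Since $x^{20}+x$ is separable, there are $20$ of them, on distinct fibers. At each one, the quadratic part of the equation contains $y^2$ and the mixed term in $x$ and $s$. So each is a point of type $A_1$, and the minimal resolution $S$ is a K3 surface. Let $E_0,\dots,E_{19}$ be the exceptional curves, with $E_0$ over $s=0$. Let $O$ be the zero section and $F$ the strict transform of the fiber $s=0$. The fiber of $S$ over $0$ is $F+E_0$, and $F$ is smooth and rational.

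The curve $s=x^2$, $y=x^{11}$ passes through all $20$ singular points. At infinity it is given by $s'=y'^2$, $x'=y'^7$. Thus it is a smooth rational curve disjoint from the zero section. Its strict transform $\Gamma$ satisfies $\Gamma\cdot E_i=1$ for $0\le i\le19$. It has degree $2$ over the base, so $\Gamma\cdot F=2-\Gamma\cdot E_0=1$. The other assertions are clear.
\end{proof}

Put
\[
 B=\Gamma+\frac12\sum_{i=1}^{19}E_i+\frac23F+\frac13O.
\]
Then $B$ is orthogonal to $E_1,\dots,E_{19}$, $F$ and $O$. Its restriction to $\Gamma\cong\PP^1$ is represented by
\begin{equation}\label{eq:D}
 D=K_{\PP^1}+\frac12\sum_{i=1}^{19}p_i+\frac23p_0,\qquad \deg D=\frac{49}6,
\end{equation}
where $p_i=\Gamma\cap E_i$ and $p_0=\Gamma\cap F$.

Contract the $21$ curves $E_1,\dots,E_{19},F,O$ to rational double points. We obtain a normal projective surface $\overline S$ \cite{Artin1962}, with $b_2(\overline S)=1$ by Lemma~\ref{lem:contraction}. The image $C$ of $\Gamma$ is therefore an ample $\mathbb Q$-Cartier divisor. It contains all singular points of $\overline S$, and its pull-back is $B$. Put
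\[
 B_n=\lfloor nB\rfloor,\qquad
 R=\bigoplus_{n\ge0}H^0(S,\OO_S(B_n))=\bigoplus_{n\ge0}H^0(\overline S,\OO_{\overline S}(nC)).
\]
Then $\Proj R=\overline S$. Let $\tau\in R_1$ be the section with divisor $C$.

\begin{lemma}\label{lem:section-ring}
There is an isomorphism of graded rings $R/\tau R\cong R(D)$.
\end{lemma}

\begin{proof}
We claim that the inclusion $\OO_S(B_{n-1})\subset\OO_S(B_n-\Gamma)$ induces isomorphisms on all cohomology groups. The difference of the two divisors is a reduced sum of contracted curves. It is enough to remove these curves one at a time so that the line bundle has degree $-1$ on the curve being removed.

The curve $E_i$ occurs exactly when $n$ is even, and then the degree on it is $(n-1)-n=-1$. If $n=3a+1$, neither $F$ nor $O$ occurs. If $n=3a+2$, only $F$ occurs, and the degree on it is
\[
 (3a+1)-2(2a+1)+a=-1.
\]
If $n=3a$, both occur. The degree on $F$ is $(3a-1)-4a+a=-1$, and after removing $F$ the degree on $O$ is $(2a-1)-2a=-1$. This proves the claim.

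Since $\OO_S(B_n)|_\Gamma=\OO(\lfloor nD\rfloor)$, we get exact sequences
\begin{multline*}
 0\to R_{n-1}\xrightarrow{\ \tau\ }R_n\to H^0(\OO(\lfloor nD\rfloor))\to H^1(S,\OO_S(B_{n-1}))\\
 \to H^1(S,\OO_S(B_n))\to H^1(\OO(\lfloor nD\rfloor)).
\end{multline*}
We have $H^1(S,\OO_S)=0$. Also $B_1=\Gamma$, and $H^1(S,\OO_S(\Gamma))=0$ by Riemann--Roch. For $n\ge2$,
\begin{equation}\label{eq:degree}
 \deg\lfloor nD\rfloor=-2n+19\lfloor n/2\rfloor+\lfloor2n/3\rfloor>0.
\end{equation}
By induction, $H^1(S,\OO_S(B_n))=0$ for all $n\ge0$. Hence restriction maps $R$ onto $R(D)$ with kernel $\tau R$.
\end{proof}

\subsection{The smoothing}
Let $X_0=\Spec R(D)$. The function $\tau:\Spec R\to\Aff^1$ is flat. Its zero fiber is $X_0$, and its other fibers are isomorphic to the smooth surface $\overline S\setminus C$. Thus it defines a smoothing of $X_0$, and it is a smooth morphism away from the vertex. Following Pinkham \cite{Pinkham1978}, we compactify it as
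\[
 \cY=\Proj\bigl((R\otimes_k\Lambda)[w]/(\tau-tw)\bigr),\qquad\deg w=1.
\]
This scheme is flat and projective over $\Lambda$. Its generic fiber is $\overline S_K$, and its closed fiber is $Y_0=\Proj R(D)[w]$. The chart $w\ne0$ is the smoothing just described. Let $y\in Y_0$ be the vertex.

\begin{lemma}\label{lem:acyclic}
The family $\cY$ is locally acyclic away from $y$.
\end{lemma}

\begin{proof}
Let $U$ be the complement of the vertex in $\Spec R$, and let $W$ be the subscheme $\tau=tw$ of $U\times_k\Aff^1_\Lambda$. Since $\tau$ is smooth on $U$, the scheme $W$ is smooth over $\Lambda$. The complement of $y$ in $\cY$ is covered by the open sets $\sigma\ne0$, where $\sigma\in R_d$ and $d>0$. Such an open set is $W_1/\boldsymbol\mu_d$, where $W_1\subset W$ is defined by $\sigma=1$.

The action map $\Gm\times W_1\to W[1/\sigma]$ is a $\boldsymbol\mu_d$-torsor, hence a composite of a universal homeomorphism and a finite \'etale map. Thus $\Gm\times W_1$ is locally acyclic over $\Lambda$, and so is $W_1$. The quotient map $W_1\to W_1/\boldsymbol\mu_d$ is a universal homeomorphism followed by the quotient by a finite group. Therefore $\Ql$ is a direct summand of the direct image of $\Ql$ under this map. Vanishing cycles commute with finite direct images, and the lemma follows.
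\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K3}]
By \eqref{eq:D}, we have $\deg\lceil D\rceil=18$. The nonzero coefficients of $\lceil D\rceil-D$ are $\frac12$, nineteen times, and $\frac13$. So \ref{F:Demazure} gives the stated graph. Since $\deg\lfloor D\rfloor=-2$, the inequality \eqref{eq:degree} and \ref{F:Demazure} give $p_g=1$. Moreover $D=K_{\PP^1}+D'$, so $X_0$ is Gorenstein by \ref{F:Gorenstein}.

Projection from the vertex resolves to a projective morphism $\widehat Y_0\to\PP^1$ whose reduced fibers are projective lines. The map $\widehat Y_0\to Y_0$ contracts a section and is an isomorphism elsewhere. Hence the Betti numbers of $\widehat Y_0$ are $1,0,2,0,1$, and those of $Y_0$ are $1,0,1,0,1$. An ample class spans $H^2(Y_0)$, so the cup product is nondegenerate. By Lemma~\ref{lem:contraction}, $\overline S$ also has Betti numbers $1,0,1,0,1$. Lemmas~\ref{lem:acyclic} and~\ref{lem:milnor} now give $\widetilde H^*(M)=0$.
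\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The singularity of the total space}
Over $\mathbb C$, Wahl showed that the $\QHD$ smoothings of weighted homogeneous singularities can be chosen $\mathbb Q$-Gorenstein with log terminal total space \cite{Wahl2013}. The smoothings of Theorem~\ref{thm:star} behave differently.

\begin{corollary}\label{cor:lc}
The total space of the smoothing constructed for Theorem~\ref{thm:star} is normal and $\mathbb Q$-Gorenstein. It has a divisor over the singular point with discrepancy
\[
 2-q-\frac1{q+1}.
\]
In particular, it is not log canonical when $q\ge3$.
\end{corollary}

\begin{proof}
Let $\pi:\cY\to\PP^2_\Lambda$ be as in \eqref{eq:family}. Both fibers of $\cY$ are normal, so $\cY$ is normal. Since $Y_0$ is irreducible and birational to $\PP^2_k$, the exceptional divisors of $\pi$ are the divisors $\mathcal E_a$ over the sections. Thus $K_\cY=\pi^*K_{\PP^2_\Lambda}+\sum_a\mathcal E_a$.

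For $m=0$, each section lies on exactly $q+1$ curves. The point $y$ lies in the chart $\Spec\OO[g_1/f_1,\dots,g_n/f_n]$, where $f$ generates $I\OO_\cY$. On this chart $\operatorname{div}(f)=(q+1)\sum_a\mathcal E_a$. Hence $(q+1)K_\cY$ is Cartier.

Let $\nu$ be the order of vanishing at the maximal ideal of $\OO$. We have $\nu(f_i)=1$ and $\nu(g_i)=q+1$. So $\nu$ is positive on $t,u,v$ and on all $g_i/f_i$, which means that its center on $\cY$ is $y$. Its discrepancy over the regular threefold $\PP^2_\Lambda$ is $2$. Its discrepancy over $\cY$ is therefore
\[
 2-\frac{\nu(f)}{q+1}=2-\frac{q^2+q+1}{q+1}.\qedhere
\]
\end{proof}

\subsection{Vanishing cycles and the geometric genus}
Over $\mathbb C$, a normal Gorenstein surface germ with a smoothing of Milnor number zero is smooth. Indeed, it is rational by \eqref{eq:steenbrink}, and rational double points have positive Milnor number. Theorem~\ref{thm:K3} has the following immediate consequence.

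\begin{corollary}
In characteristic $2$, the inequality \eqref{eq:steenbrink} fails, and a singular normal Gorenstein surface germ can have a smoothing without $\Ql$-vanishing cycles.\qed
\end{corollary}

\section{Further discussion}\label{sec:further}

\subsection{The role of the domino number}
Let $S$ be a smooth projective surface with $b_1(S)=0$. Crew's formula \cite{Crew1985} reads
\[
 \chi(\OO_S)=1+m^{0,2}(S)+T^{0,2}(S).
\]
Here $m^{0,2}$ is computed from the slopes less than $1$ in the second crystalline cohomology, and $T^{0,2}$ is the domino number. In a construction like that of Section~\ref{sec:K3}, the condition $\mu=0$ forces the curves at infinity to span the second cohomology. All slopes are then equal to $1$, and $\chi(\OO_S)=1+T^{0,2}(S)$. For a Hodge--Witt surface this gives $\chi(\OO_S)=1$, as it does over $\mathbb C$. Our K3 surface has $T^{0,2}=1$. The resulting class in $H^2(S,\OO_S)$ accounts for the geometric genus of the singularity: the sequence in Lemma~\ref{lem:section-ring} for $n=1$ continues with an isomorphism
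\[
 H^1(\PP^1,\OO(\lfloor D\rfloor))\xrightarrow{\ \sim\ }H^2(S,\OO_S).
\]

\subsection{Numerical checks and remaining questions}
For a complex $\mathbb Q$-Gorenstein smoothing of a singularity whose exceptional set is a tree of $a$ rational curves, one has $\mu=12p_g+K^2+a$, where $K$ is the canonical cycle; see \cite{Wahl1981,Steenbrink1983,SSW2008}. We have not used this formula, but it offers a check on the graphs. For $\Gamma_{2,1}$ one finds $K^2=-9$ and $a=9$. For the star of Theorem~\ref{thm:star}, $K^2=-q^3$ and $a=q^3$. For Theorem~\ref{thm:K3}, $p_g=1$, $K^2=-33$ and $a=21$. The right-hand side is zero in each case.

Our examples have at most two nodes, and the rationality part of Question~\ref{q:main} is answered above only for $p=2$.

\begin{question}
In a fixed positive characteristic, is the number of nodes in the resolution graph of a singularity with a $\QHD$ smoothing bounded? Does a non-rational singularity with such a smoothing exist for every odd $p$?
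\end{question}

\end{document}
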